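\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=26mm]{geometry}

\newcommand\F{{\mathbb F}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathcal T}}
\newcommand\CC{{\mathcal C}}
\newcommand\OO{{\mathcal O}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\sym{\operatorname{Sym}}
\newcommand\ab{{\mathrm{ab}}}
\newcommand\abs[1]{|#1|}
\newcommand\quo[2]{#1\bmod#2}
\newcommand\gen[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Hausdorff dimension of spinal groups acting on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

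\begin{document}

\begin{abstract}
Siegenthaler~\cite{Sie} found a formula for the Hausdorff dimension of the level-transitive spinal groups acting on the binary tree. We extend it to two families: all level-transitive spinal groups acting on the $p$-adic tree with root group of prime order $p$, and all spinal groups in the sense of Bartholdi and \v Suni\'c, with arbitrary degree, root group and level group. In both cases we obtain the order of every congruence quotient, for every defining sequence.

We then determine the least dimension which occurs in the first family and, for each odd $p$, construct $2$-generated members whose dimension is transcendental.
\end{abstract}
\maketitle

\section{Introduction}
The main theorem of~\cite{Sie} computes the Hausdorff dimension of a spinal group acting on the binary tree from its defining sequence. On trees of higher degree there is more freedom: a directed generator may carry several non-trivial labels on each level, and the root group need not be cyclic. For a root group of odd prime order, Fern\'andez-Alcober and Zugadi-Reizabal treated the groups with one label per level~\cite{FZ1}, whose dimensions are all rational, and the GGS-groups~\cite{FZ2}, which have a single directed generator with the same labels on every level. \v Suni\'c~\cite{Sun} had treated a self-similar family with one label per level. The dimension of a given regular branch group can also be found algorithmically~\cite{Far2}, but this requires self-similarity. Spinal groups on trees of varying degree are considered in~\cite{Fink}.

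In this article we deal with each of the two kinds of freedom in full. Theorem~\ref{th_p} covers every level-transitive spinal group with root group of order $p$ acting on the $p$-adic tree: the number of generators is arbitrary, and so are their labels on each level. The groups of~\cite{Sie,Sun,FZ1,FZ2} are special cases. Theorem~\ref{th_q} covers the spinal groups of Bartholdi and \v Suni\'c~\cite{BS} with arbitrary root group and degree at least $3$. This is the family of which~\cite{Sie} studies the binary members.

Our proofs owe much to~\cite{Sie} and~\cite{FZ2}. The dihedral quotients used in the former and the $p$-groups of maximal class used in the latter appear here as a single series of groups $P_k$. The distinction between non-symmetric, symmetric and constant vectors also comes from~\cite{FZ2}. What is new is a small set of invariants, built from homomorphisms onto $P_k$ and their central twists, which can be followed from one level to the next along any sequence.

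Sections~\ref{sec_hd} and~\ref{sec_sg} fix the notation. The two theorems are stated in Section~\ref{sec_main}, and Section~\ref{sec_irr} applies the first one to groups of least and of transcendental dimension. The proofs occupy Sections~\ref{sec_prp} and~\ref{sec_prq}.

\section{Hausdorff dimension}\label{sec_hd}
Let $X$ be an alphabet with $q\geq2$ letters, and let $\T$ be the tree of finite words over $X$. Groups act on the right, and we write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. An automorphism fixing the first level is identified with the tuple $(g_x)_{x\in X}$ of its actions on the maximal subtrees. An element $a\in\sym X$ permutes these subtrees rigidly, so that conjugation by $a$ moves coordinate $x$ to coordinate $x^a$. For a group $L$ we denote by $L^X$ the direct product of $q$ copies of $L$.

Given a transitive group $A\leq\sym X$, let $\Gamma_A\leq\aut\T$ be the infinite iterated wreath product of $A$. For $G\leq\Gamma_A$, let $\quo Gm$ be the group induced by $G$ on the first $m$ levels. By~\cite{Abe,BaSh}, the Hausdorff dimension in $\Gamma_A$ of the closure of $G$ is
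\begin{align*}
 \dim_HG=\liminf_{m\to\infty}\frac{\log\abs{\quo Gm}}{\log\abs{\quo{\Gamma_A}m}}
 =\frac{q-1}{\log\abs A}\,\liminf_{m\to\infty}\frac{\log\abs{\quo Gm}}{q^m}.
\end{align*}
To pass to the dimension in $\aut\T$, multiply by $\log\abs A/\log q!$.

\section{Spinal groups}\label{sec_sg}
We follow~\cite{BGS}. Fix a letter $0\in X$, a transitive \emph{root group} $A\leq\sym X$ and a finite \emph{level group} $B$. Let $\omega=\omega_1\omega_2\dots$ be a sequence of homomorphisms
\begin{align*}
 \omega_n=(\omega_{n,x})_{x\neq0}:B\to A^{X\setminus\{0\}}
\end{align*}
such that for each $n$ the groups $\omega_{n,x}(B)$ together generate $A$. Write $\sigma\omega=\omega_2\omega_3\dots$. An element $b\in B$ acts on $\T$ as the automorphism $b_\omega$ which fixes the first level, has coordinate $b_{\sigma\omega}$ at $0$, and has coordinate $\omega_{1,x}(b)$ at each $x\neq0$. The \emph{spinal group} $G_\omega\leq\Gamma_A$ is generated by $A$ and the elements $b_\omega$. We do not require $B$ to act faithfully. Two families concern us.

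We say that $G_\omega$ is \emph{$p$-adic} if $X=\F_p$ and $A$ is generated by $a:x\mapsto x+1$. Then $B$ acts through an elementary abelian $p$-group, so we take it to be a vector space over $\F_p$, with dual $B^*$. Each $\omega_n$ is a non-zero linear map $B\to\F_p^{p-1}$, and this condition is equivalent to level-transitivity.

We say that $G_\omega$ is \emph{one-edge} if there is a letter $1\neq0$ such that $\omega_{n,x}$ is trivial for all $n$ and all $x\neq1$. We then regard $\omega_n$ as an epimorphism $B\to A$. This family contains the groups of~\cite{BS}. For $q=2$ both families reduce to that of~\cite{Sie}.

Fix $m\geq1$ and put $F_n=\quo{G_{\sigma^n\omega}}{(m-n)}$ for $0\leq n<m$. Thus $F_{m-1}=A$, with $B$ acting trivially, and $F_0=\quo{G_\omega}m$. For $n\geq1$ we have $F_{n-1}=H\rtimes A$, where $H\leq F_n^X$ is generated by the $A$-conjugates of $B$. The hypothesis on $\omega_n$ shows that $H$ is \emph{subdirect}, i.e.\ it maps onto each factor $F_n$. Define
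\begin{align*}
 I_n(m)=\abs{F_n^X:H}\qquad(1\leq n<m).
\end{align*}
Such indices are a standard tool for self-similar groups; see~\cite{Sun,Far1}. Iterating the equality $\abs{F_{n-1}}=\abs A\,\abs{F_n}^q/I_n(m)$ gives
\begin{align}
 \log\abs{\quo{G_\omega}m}&=\frac{q^m-1}{q-1}\log\abs A-\sum_{n=1}^{m-1}q^{n-1}\log I_n(m),\label{eq_order}\\
 \dim_HG_\omega&=1-\frac{q-1}{\log\abs A}\limsup_{m\to\infty}\sum_{n=1}^{m-1}q^{n-1-m}\log I_n(m).\label{eq_dim}
\end{align}

\section{Main theorems}\label{sec_main}
We start with the $p$-adic groups, for which some definitions are needed.

\begin{definition}
A non-zero vector $e=(e_k)_{k\neq0}\in\F_p^{p-1}$ is \emph{symmetric} if $e_k=e_{-k}$ for all $k$. It is \emph{skew-linear} if there is $\mu\neq0$ with $e_k-e_{-k}=\mu k$ for all $k$. We set $\kappa(e)=\infty$ if $e$ is constant, $\kappa(e)=2$ if $e$ is symmetric and not constant, and $\kappa(e)=1$ otherwise.

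To a linear map $\eta=(\eta_k)_{k\neq0}:B\to\F_p^{p-1}$ we attach the forms $\lambda_j=\sum_{k=1}^{p-1}\binom kj\eta_k\in B^*$, for $j\geq0$. For $\psi\in B^*$ we write $\psi e$ for the map $b\mapsto\psi(b)e$.
\end{definition}
Thus $\sum_k\eta_k(b)x^k=\sum_j\lambda_j(b)(x-1)^j$. In particular $\lambda_j=0$ for $j\geq p$, and $\sum_j(-1)^j\lambda_j=0$.

\begin{definition}\label{def_rule}
A \emph{state} is a pair $(W,\tau)$, where $W$ is a subspace of $B^*$ and $\tau$ assigns to each non-zero $\phi\in W$ a pair $(h,Z)$ formed by an integer $h\geq1$ and a subspace $Z$ with $W\subseteq Z\subseteq B^*$. \emph{Reading} a non-zero linear map $\eta:B\to\F_p^{p-1}$ in the state $(W,\tau)$ produces an integer $d$ and a new state $(V,\tau')$, as follows.
\begin{enumerate}
\item[(I)] Suppose that $\eta$ is not of the form $\psi e$ with $\psi\in W$. Let $v$ be the least $j$ with $\lambda_j\notin W$, or $v=p$ if there is none. Then $d=v$, $V=W+\gen{\lambda_v}$ and
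\begin{align*}
 \tau'(\phi)=\begin{cases}(1,V+\gen{\lambda_{v+1}})&\text{if $\phi\notin W$ and $\lambda_{v+1}\notin V$,}\\(2,V)&\text{otherwise.}\end{cases}
\end{align*}
\item[(II)] Suppose that $\eta=\psi e$ with $\psi\in W$, and let $\tau(\psi)=(h,Z)$. Then $d=p-1+\min\{h,\kappa(e)\}$. We put $V=Z$ if $h<\kappa(e)$ and $V=W$ otherwise, and
\begin{align*}
 \tau'(\phi)=\begin{cases}
 (1,V)&\text{if $\phi\notin W$,}\\
 (h+1,V)&\text{if $\phi\in\gen\psi$ and $e$ is constant,}\\
 (3,V)&\text{if $\phi\in\gen\psi$, $e$ is skew-linear and $h\geq2$,}\\
 (2,Z)&\text{if $\phi\in\gen\psi$, $e$ is skew-linear and $h=1$,}\\
 (2,V)&\text{otherwise.}\end{cases}
\end{align*}
\end{enumerate}
\end{definition}
The function $\tau'$ is constant on lines. We only use states with this property, so the scaling of $\psi$ in (II) is immaterial.

\begin{theorem}\label{th_p}
Let $p$ be any prime and let $G_\omega$ be a $p$-adic spinal group. Given $m$, start in the state with $W=0$ and read $\omega_{m-1},\omega_{m-2},\dots,\omega_1$ in this order. Let $d_n(m)$ be the integer produced by $\omega_n$. Then $I_n(m)=p^{d_n(m)}$. Consequently
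\begin{align*}
 \log_p\abs{\quo{G_\omega}m}&=1+\sum_{n=1}^{m-1}\bigl(p-d_n(m)\bigr)p^{n-1},\\
 \dim_HG_\omega&=(p-1)\liminf_{m\to\infty}\sum_{n=1}^{m-1}\frac{p-d_n(m)}{p^{m-n+1}}.
\end{align*}
\end{theorem}

We refer to the reading of $\omega_{m-j}$ as \emph{step $j$}. Its weight in the last sum is $p^{-j-1}$.

\begin{remark}
If no $\omega_n$ has the form $\psi e$ with $e$ symmetric, then $\tau$ can be ignored: every step has $d=v$ and $V=W+\gen{\lambda_v}$, with $v$ as in (I).
\end{remark}

\begin{example}
Let $p=2$, so that $\omega_n\in B^*$. Then $d_n(m)=0$ if $\omega_n\notin\gen{\omega_{n+1},\dots,\omega_{m-1}}$. Otherwise, let $r$ be the number of letters equal to $\omega_n$ which immediately follow it in $\omega_1\dots\omega_{m-1}$. Then $d_n(m)=r+3$ if $\omega_n\in\gen{\omega_{n+r+1},\dots,\omega_{m-1}}$, and $d_n(m)=r+2$ if not. This is the case solved in~\cite{Sie}. For the first Grigorchuk group the steps produce $0,0,3,3,3,\dots$, and the dimension is $\frac12+\frac14-\frac18=\frac58$.
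\end{example}

\begin{example}
Let $\omega_n=\eta$ for all $n$, where $\eta$ has rank $r$. Let $v_1<\dots<v_r$ be the multiplicities with which $1$ occurs as a root of the non-zero polynomials $\sum_k\eta_k(b)x^k$. If $r=1$ and $\eta=\psi e$, step $1$ produces $v_1$ and step $j\geq2$ produces $p-1+\min\{j,\kappa(e)\}$. This recovers Theorems A and B of~\cite{FZ2}. If $r\geq2$ we have a multi-GGS group~\cite{AKT}. The steps produce $v_1,\dots,v_r,p,p,\dots$, so that
\begin{align*}
 \dim_HG_\omega=(p-1)\sum_{j=1}^r\frac{p-v_j}{p^{j+1}}.
\end{align*}
\end{example}

We turn to the one-edge groups. Let $A_0$ and $A_1$ be the stabilizers in $A$ of the letters $0$ and $1$. For $0\leq n<m$ put
\begin{align*}
 N_n(m)=\{b\in B\mid\omega_i(b)\in A'\text{ for all }n<i<m\}.
\end{align*}
This subgroup contains $B'$, so for $n\geq1$ its image under $\omega_n$ contains $A'$.

\begin{theorem}\label{th_q}
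Let $G_\omega$ be a one-edge spinal group with $q\geq3$. For $1\leq n<m$ consider the abelian groups $C=A/\omega_n(N_n(m))$ and $\bar C=A/A_0\,\omega_n(N_n(m))$. Then
\begin{align*}
 I_n(m)=\begin{cases}
 \abs C^{\abs{A:\gen{A_0,A_1}}}&\text{if $\{0,1\}$ is not a block of imprimitivity for $A$,}\\
 \abs C^{q}\,\abs{\bar C\otimes\bar C}^{q/2}&\text{if $\{0,1\}$ is a block of imprimitivity for $A$.}
 \end{cases}
\end{align*}
Substituting in~\eqref{eq_order} and~\eqref{eq_dim} gives $\abs{\quo{G_\omega}m}$ and $\dim_HG_\omega$.
\end{theorem}

The uncountable set of dimensions found in~\cite{Sie} turns out to be peculiar to the binary tree within this family. For $A$ of odd prime order the next statement is due to~\cite{FZ1}.

\begin{corollary}
The one-edge spinal groups with $q\geq3$ have only countably many Hausdorff dimensions. If $\abs A$ is a prime power, the dimension is rational.
\end{corollary}
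\begin{proof}
Let $I$ be the value of the formula in Theorem~\ref{th_q} for $C=A/A'$. We have $I_n(m)=I$ unless $N_{n-1}(m)\neq N_n(m)$, which happens for at most $\log_2\abs B$ values of $n$. Hence the sum in~\eqref{eq_dim} equals $\frac{\log I}{q(q-1)}+o(1)$ plus at most $\log_2\abs B$ terms $q^{-j}\log(I_n(m)/I)$, with $j\geq0$ an integer. The ratios $I_n(m)/I$ range over a finite set, so these short sums lie in a compact set of sums of the same form. The upper limit is therefore of this form too, and both claims follow.
\end{proof}

\begin{example}
If $A$ is perfect, then $I_n(m)=1$ and $G_\omega$ is dense in $\Gamma_A$, a familiar phenomenon (see~\cite{Seg}). Next let $A=B$ be cyclic of order $4$, acting regularly, and let every $\omega_n$ be the identity. For $n<m-1$ we get $I_n(m)=4^4$ if $\{0,1\}$ is not a block, and $I_n(m)=4^6$ if it is. The dimensions are $3/4$ and $5/8$ respectively. The first value agrees with the machine computation in~\cite{Far2}.
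\end{example}

\begin{remark}
We do not obtain a common generalization of the two theorems. A spinal group with several labels per level whose root group is not of prime order, such as the second Grigorchuk group~\cite{NT}, is covered by neither. Nor do we treat groups with generators directed along different rays.
\end{remark}

\section{Groups of least and of transcendental dimension}\label{sec_irr}
The groups constructed in this section are $p$-adic with $B=\F_p$, hence $2$-generated, and each $\omega_n$ is just a vector. We use three vectors: $\mathbf c=(1,\dots,1)$, $\mathbf u=(1,0,\dots,0)$, and the vector $\mathbf e$ of coefficients of $x(x-1)^{p-2}$. Step $1$ produces $p-2$ for $\mathbf e$, and $0$ for $\mathbf c$ and $\mathbf u$. It leads to the state with $W=B^*$ and $h=2$, and all later steps are of type (II).

\begin{theorem}
The least Hausdorff dimension of a $p$-adic spinal group is
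\begin{align*}
 \frac{2(p-1)}{p^2}-\frac1{p(p-1)}.
\end{align*}
In particular, for odd $p$ all these groups have positive dimension.
\end{theorem}
\begin{proof}
Consider any $p$-adic spinal group. Step $1$ produces at most $p-2$, because $\sum_j(-1)^j\lambda_j=0$. By induction, all values of $h$ before step $j\geq2$ are at most $j$, so this step produces at most $p-1+j$. The dimension is therefore at least $(p-1)\bigl(2p^{-2}-\sum_{j\geq2}(j-1)p^{-j-1}\bigr)$, which is the stated number. Now take $\omega=\mathbf c\,\mathbf e\,\mathbf c^2\mathbf e\,\mathbf c^3\mathbf e\dots$. When $\omega_1\dots\omega_{m-1}$ ends with $\mathbf c^k\mathbf e$, the first $k+1$ steps attain these bounds. Letting $k\to\infty$ gives equality.
\end{proof}

On the binary tree a spinal group with $B=\F_2$ is dihedral, and the transcendental examples of~\cite{Sie} have three generators. For odd $p$ two generators suffice.

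\begin{theorem}
Let $p$ be odd, and put $\delta=2$ if $p=3$ and $\delta=1$ otherwise. For every set $S\subseteq\{4,6,8,\dots\}$ there is a $2$-generated $p$-adic spinal group of dimension
\begin{align*}
 (p-1)\Bigl(\frac2{p^2}-\delta\sum_{j\in S}p^{-j-1}\Bigr).
\end{align*}
For $S=\{k!\mid k\geq3\}$ this number is transcendental.
\end{theorem}
\begin{proof}
Put $x_1=\mathbf e$, $x_j=\mathbf c$ for $j\in S$, and $x_j=\mathbf u$ for the other $j$. Let $\omega$ be the concatenation of the words $x_kx_{k-1}\dots x_1$ for $k=1,2,\dots$. The vectors $\mathbf e$ and $\mathbf u$ are not symmetric, and no two letters $\mathbf c$ are adjacent. Hence each step $j\geq2$ produces a number between $p$ and $p+2$.

If $\omega_{m-1}\neq\mathbf e$, the sum in Theorem~\ref{th_p} is thus at least $\frac1p-\frac2{p^2(p-1)}\geq\frac2{p^2}$. If $\omega_{m-1}=\mathbf e$ it is at most $\frac2{p^2}$, so the lower limit is attained along these $m$. Suppose that $\omega_1\dots\omega_{m-1}$ ends with $x_k\dots x_1$, and let $2\leq j\leq k$. If $j\notin S$, step $j$ produces $p$. If $j\in S$, step $j-1$ has read $\mathbf u$, which is skew-linear exactly when $p=3$. Then $h=1+\delta$, and step $j$ produces $p+\delta$. This proves the formula. The last claim is Liouville's theorem.
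\end{proof}

\section{Proof of Theorem~\ref{th_p}}\label{sec_prp}
Call a finite $p$-group $F$ \emph{marked} if it is generated by an element $a$ of order $p$ and a homomorphic image of $B$, and if $a$ is not in the normal closure $\gen B^F$. We use the same symbols for elements of $B$ and their images. In this section a \emph{character} is a homomorphism to $\F_p$. Our plan is to attach a state to each marked group, and to show that Definition~\ref{def_rule} describes the passage from $F_n$ to $F_{n-1}$.

Let $\zeta$ be a primitive $p$th root of unity, $\OO=\Z[\zeta]$ and $\pi=\zeta-1$. For $k\geq1$ let $P_k=\gen\alpha\ltimes\OO/\pi^k$, where $\alpha$ has order $p$ and acts as multiplication by $\zeta$. We write $t(u)$ for the element of $P_k$ given by $u\in\OO$, and call it a \emph{translation}. The elements $\beta=\alpha t(1)$ and $z=t(\pi^{k-1})$ have order $p$, and $z$ is central. We have $\beta^r=\alpha^rt(u_r)$, where $u_r=(\zeta^r-1)/\pi$ is congruent to $r$ modulo $\pi$. Direct computation gives
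\begin{align}\label{eq_P}
 [\beta^r,(\beta^s)^{\alpha^l}]=t\bigl(u_ru_s\pi(1-\zeta^l)\bigr),\quad\text{which equals $z^{-rsl}$ in $P_3$.}
\end{align}
In $P_2$ we have $\gen{\beta,z}\cong\F_p^2$ and $\beta^\alpha=\beta z$.

\begin{definition}
Let $F$ be marked. Let $W(F)$ be the space of all $\phi\in B^*$ such that $a\mapsto0$, $b\mapsto\phi(b)$ defines a character of $F$. For $\phi,\chi\in B^*$ with $\phi\neq0$, a \emph{$(k,\phi,\chi)$-map} of $F$ is a homomorphism $F\to P_k$ with
\begin{align*}
 a\mapsto\alpha,\qquad b\mapsto\beta^{\phi(b)}z^{\chi(b)}\quad(b\in B).
\end{align*}
The \emph{state of $F$} is $(W,\tau)$, where $W=W(F)$ and $\tau(\phi)=(h,Z)$ is defined as follows: $h$ is the largest $k$ for which a $(k,\phi,0)$-map exists, and $Z$ is spanned by $W$ and all $\chi$ for which an $(h+1,\phi,\chi)$-map exists.
\end{definition}
A $(1,\phi,0)$-map exists exactly when $\phi\in W$, and $(k,\phi,0)$-maps are onto, so $h$ is well defined. For $k\geq2$, a $(k,\phi,\chi)$-map induces a $(k-1,\phi,0)$-map. For given $k$ and $\phi$, the set of admissible $\chi$ is empty or a coset of $W$. Note also that $F^\ab$ is elementary abelian of rank $1+\dim W$.

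Let $\CC(F)$ be the space of functions $f:\F_p\to B^*$ such that $b^{a^i}\mapsto f(i)(b)$ defines a character of $\gen B^F$. The group $F'/\gamma_3(F)$ is generated by the commutators $[b,a]$. Hence a character $f$ of this group is determined by the linear form $b\mapsto f([b,a])$. Let $U(F)\subseteq B^*$ be the space of these forms.

\begin{lemma}\label{lem_P2}
Let $F$ be marked with state $(W,\tau)$, and let $\phi\neq0$.
\begin{enumerate}
\item We have $\phi\in W$ if and only if the constant function $\phi$ is in $\CC(F)$. A $(2,\phi,\chi)$-map exists if and only if $i\mapsto\chi+i\phi$ is in $\CC(F)$.
\item We have $\phi\in U(F)$ if and only if a $(2,\phi,\chi)$-map exists for some $\chi$, that is, if and only if $\phi\in W$ and $\tau(\phi)\neq(1,W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $F=\gen B^F\rtimes\gen a$, a homomorphism on $F$ is the same as an equivariant homomorphism on $\gen B^F$. This gives the first claim of (1). A $(2,\phi,\chi)$-map sends $b^{a^i}$ to $\beta^{\phi(b)}z^{\chi(b)+i\phi(b)}$, so it exists exactly when both $\phi$ and $\chi+i\phi$ are in $\CC(F)$. The latter condition implies the former, because $\CC(F)$ is invariant under $i\mapsto i+1$.

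A $(2,\phi,\chi)$-map sends $[b,a]$ to $z^{\phi(b)}$, so $\phi\in U(F)$. Conversely, let $\phi$ come from the character $f$. The image of $\gen B^F$ in $F/\ker f$ is generated by $B$ and a central subgroup of order $p$, so it is elementary abelian. Extend $f$ to it, and let $\chi$ be the restriction of the extension to $B$. Then $\chi+i\phi\in\CC(F)$.
\end{proof}

For the rest of the section we fix a marked group $F$ whose state $(W,\tau)$ is constant on lines, and a non-zero linear map $\eta:B\to\F_p^{p-1}$. For $b\in B$ and $i\in X$, let $b^{(i)}\in F^X$ have coordinate $b$ at $i$ and coordinate $a^{\eta_k(b)}$ at $i+k$, for $k\neq0$. These elements generate a subdirect subgroup $H$, and $G=H\rtimes\gen a$ is marked by $b\mapsto b^{(0)}$.

\begin{proposition}\label{prop_step}
Reading $\eta$ in the state of $F$ produces the integer $\log_p\abs{F^X:H}$ and the state of $G$.
\end{proposition}
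Since $W(F_{m-1})=0$, Theorem~\ref{th_p} follows from this by induction and from~\eqref{eq_order}. The proof of the proposition takes five lemmata. We write $U=U(F)$, $\CC=\CC(G)$ and $d=\log_p\abs{F^X:H}$. As $\CC$ is dual to the elementary abelian group $H/H'$, we have
\begin{align}\label{eq_d}
 d=p(1+\dim W)+\log_p\abs{(F')^X:H'}-\dim\CC.
\end{align}

The first part of statement (2) below adapts the lemma on $\gamma_3$ in~\cite[Section~3]{FZ2}.

\begin{lemma}\label{lem_der}
\begin{enumerate}
\item We have $H'=(F')^X$ unless $\eta=\psi e$ with $e$ symmetric and $\psi\in U$.
\item Let $\eta=\psi e$ with $e$ symmetric and not constant, and let $\psi\in U$ come from the character $f$. Then $\gamma_3(H)=\gamma_3(F)^X$ and $H'=\{g\in(F')^X\mid\sum_if(g_i)=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $H'$ is the normal closure in $H$ of the commutators $[b^{(i)},c^{(i+k)}]$ with $k\neq0$. Such a commutator has coordinate $[b,a^{\eta_{-k}(c)}]$ at $i$, coordinate $[a^{\eta_k(b)},c]$ at $i+k$, and is trivial elsewhere. A character of $(F'/\gamma_3(F))^X$ is given by forms $\nu_i\in U$, $i\in X$, and its value on this commutator is
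\begin{align}\label{eq_comm}
 \nu_i(b)\eta_{-k}(c)-\eta_k(b)\nu_{i+k}(c).
\end{align}
Suppose that all these values vanish and that some $\nu_i\neq0$. Choosing $k$ with $\eta_{-k}\neq0$ we get $\nu_{i+k}\neq0$, so all $\nu_j$ are non-zero. It follows that $\eta_k\neq0$ if and only if $\eta_{-k}\neq0$, and that in this case $\eta_k$ is proportional to every $\nu_j$. Thus $\eta=\psi e$ and $\nu_j=s_j\psi$, where $s_j\neq0$ and $s_je_{-k}=e_ks_{j+k}$. If $e_k\neq0$, going round the cycle gives $(e_{-k}/e_k)^p=1$. Hence $e$ is symmetric, $s_j$ does not depend on $j$, and $\psi\in U$. Conversely, under these conditions~\eqref{eq_comm} vanishes.

Outside this case we have shown that $(F')^X=H'\gamma_3(F)^X$. Since $H$ is subdirect, taking commutators with $H$ gives $\gamma_j(F)^X=\gamma_j(H)\gamma_{j+1}(F)^X$ for all $j\geq2$. As $F$ is nilpotent, (1) follows.

For (2) it remains to prove $\gamma_3(F)^X\leq\gamma_3(H)$. Fix $k$ with $e_k\neq0$ and $b$ with $\psi(b)=1$. We claim that $H$ maps onto the product $F\times F$ of the factors $0$ and $k$. If not, a non-trivial character $(\rho,\rho')$ of $F\times F$ vanishes on the image. Evaluating it at $c^{(0)}$ and $c^{(k)}$ for $c\in B$ shows that $(\rho(a),\rho'(a))\neq(0,0)$. Evaluating it at $b^{(jk)}$ and using symmetry gives
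\begin{align*}
 e_{jk}\,\rho(a)+e_{(j-1)k}\,\rho'(a)=0\qquad(2\leq j\leq p-1).
\end{align*}
The case $j=2$ forces $\rho(a)\neq0$. So $e_{jk}=r^{j-1}e_k$ for some $r\in\F_p$ and all $1\leq j\leq p-1$. From $e_{-k}=e_k$ we get $r^{p-2}=1$, whence $r=1$ and $e$ is constant. This contradiction proves the claim.

Now let $c\in B$ and $g\in F$, and take $\tilde g\in H$ with coordinates $g$ at $0$ and $1$ at $k$. Then $[[c^{(0)},b^{(k)}],\tilde g]$ has coordinate $[[c,a^{e_k}],g]$ at $0$ and is trivial elsewhere. These commutators generate $\gamma_3(F)$ as a normal subgroup. Since $H$ is subdirect and $\gamma_3(H)$ is normal in $G$, we are done.
\end{proof}

Let $\CC_0\subseteq\CC$ correspond to the characters of $H$ which vanish on $H\cap(F')^X$. It contains the space $W^X$ of all functions with values in $W$. Define $v$ as in (I), whatever the form of $\eta$. Either $v=p$ or $v\leq p-2$, since $\sum_j(-1)^j\lambda_j=0$.

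\begin{lemma}\label{lem_lin}
We have $\dim\CC_0=p\dim W+p-v$; in particular $\CC_0=W^X$ if $v=p$. Suppose that $H'=(F')^X$. Then $\CC=\CC_0$, $d=v$ and $W(G)=W+\gen{\lambda_v}$. Moreover $i\mapsto\chi+i\phi$ lies in $\CC$ if and only if $(\phi,\chi)\in(W\times W(G))+\gen{(\lambda_v,\lambda_{v+1})}$.
\end{lemma}
\begin{proof}
The characters in question are the restrictions of characters of $(F^\ab)^X$. Hence $\CC_0$ is spanned by $W^X$ and the functions
\begin{align*}
 i\mapsto\sum_{k\neq0}s(i+k)\eta_k=\sum_{j}(\Delta^js)(i)\,\lambda_j,
\end{align*}
where $s:\F_p\to\F_p$ is arbitrary and $(\Delta s)(i)=s(i+1)-s(i)$. The equality is Newton's formula. View $s$ as a polynomial of degree less than $p$. Modulo $W$, the displayed function vanishes if $\deg s<v$, and otherwise it is a polynomial in $i$ of degree exactly $\deg s-v$. This gives $\dim\CC_0$. For $v<p$, the choices $s=\binom iv$ and $s=\binom i{v+1}$ yield $\lambda_v$ and $\lambda_{v+1}+i\lambda_v$ modulo $W$. The remaining statements follow from~\eqref{eq_d} and Lemma~\ref{lem_P2}.
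\end{proof}

The following construction will be used twice. Suppose that $\eta=\psi e$ with $\psi\in U$, and let $\tau(\psi)=(h,Z)$. By Lemma~\ref{lem_P2}, $F$ has a $(2,\psi,\chi)$-map where
\begin{align}\label{eq_chi}
 \chi=0\ \text{ if $h\geq2$},\qquad \chi\notin W\text{ and }Z=W+\gen\chi\ \text{ if $h=1$}.
\end{align}
Apply it in each coordinate, and divide $P_2^X$ by the subgroup of all $(z^{s_i})_i$ with $\sum_is_i=0$. In the quotient, let $\bar z$ be the image of $(z,1,\dots,1)$, and let $\beta_i$ be the image of the tuple with $\beta$ at $i$ and $\alpha^{e_k}$ at $i+k$. Then $b^{(i)}$ maps to $\beta_i^{\psi(b)}\bar z^{\chi(b)}$, and $(F')^X$ maps onto $\gen{\bar z}$. The $\beta_i$ are independent modulo $\bar z$, so the group $E=\gen{\beta_0,\dots,\beta_{p-1},\bar z}$ has order $p^{p+1}$. It therefore has the presentation
\begin{align}\label{eq_E}
 \beta_i^p=\bar z^p=[\beta_i,\bar z]=1,\qquad[\beta_i,\beta_{i+k}]=\bar z^{\,e_{-k}-e_k}\quad(k\neq0).
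\end{align}

In the next two lemmata, a subspace of $B^*$ is also regarded as a space of constant functions.

\begin{lemma}\label{lem_sym}
Let $\eta=\psi e$ with $e$ symmetric and not constant, and with $\psi\in U$. Let $\tau(\psi)=(h,Z)$. If $h=1$, then $d=p$ and $\CC=W^X+Z$. If $h\geq2$, then $d=p+1$ and $\CC=W^X$.
\end{lemma}
\begin{proof}
Here $\CC_0=W^X$, and $H'$ has index $p$ in $(F')^X$ by Lemma~\ref{lem_der}. Hence $\CC=\CC_0$ unless $(F')^X\leq H$, in which case $\CC_0$ has codimension $1$ in $\CC$. The group $E$ is elementary abelian, so it has a character with $\beta_i\mapsto0$ and $\bar z\mapsto1$. If $h=1$, this character shows that $\chi\in\CC\setminus\CC_0$. If $h\geq2$, it vanishes on the image of $H$ but not on that of $(F')^X$, so $\CC=\CC_0$. The value of $d$ follows from~\eqref{eq_d}.
\end{proof}

For constant vectors we use the subgroup $K$ below, as in~\cite{FZ2}.

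\begin{lemma}\label{lem_const}
Let $\eta=\psi e$ with $e=(1,\dots,1)$ and $\psi\in W$, and let $\tau(\psi)=(h,Z)$. Then $d=p-1+h$ and $\CC=W^X+Z$. For every non-zero $\phi\in\gen\psi$, the group $G$ has an $(h+1,\phi,0)$-map and no $(h+2,\phi,\chi)$-map for any $\chi$.
\end{lemma}
\begin{proof}
Fix $b$ with $\psi(b)=1$, and put $y=a^{-1}b$, $B_0=\ker\psi$ and $L=\gen{B_0}^F$. Let $K=\gen{y,B_0}^F$. It is the kernel of the character $a\mapsto1$, $c\mapsto\psi(c)$ of $F$. All coordinates of an element of $H$ have the same image in $F/K$. So $M=H\cap K^X$ has index $p$ in $H$, and it maps onto $K$ in each coordinate. It contains $L^X$, because $c^{(0)}=(c,1,\dots,1)$ for $c\in B_0$. It also contains $y_i=(b^{(0)})^{-1}b^{(i)}$, which for $i\neq0$ has coordinates $y^{-1}$ at $0$ and $y$ at $i$, and is trivial elsewhere.

We first show that $(K')^X\leq M'$. If $p=2$, then $F/L$ is generated by the involutions $a$ and $b$, so $K/L$ is cyclic and $K'\times1=[L,K]\times1=[L\times1,M]$. If $p\geq3$, consider for $i=1,2$ the normal closure in $H$ of $y_i$ and $L\times1\times\dots\times1$. It lies in $M$, is supported on $\{0,i\}$ and maps onto $K$ at $0$. The commutator of these two groups is $K'\times1\times\dots\times1$.

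A $(k,\psi,\chi)$-map of $F$ sends $K$ into the translations. Likewise, a $(k,\phi,\chi)$-map of $G$ with $\phi\in\gen\psi$ sends $M$ into the translations. We may therefore divide by $K'$, and assume that $K$ is abelian. We write $K$ additively. Since $F=K\gen b$ and $B$ is abelian, the image $\bar B_0$ of $B_0$ is now central. The operator $1+a+\dots+a^{p-1}$ kills $\bar B_0$, and it kills $y$ because $b^p=1$. Thus $K=\OO y+\bar B_0$ is an $\OO$-module, on which both $a$ and $b$ act as $\zeta$.

As $\psi\in W$, it is enough to consider $(k,\psi,\chi)$-maps of $F$ with $\chi(b)=0$. These correspond to the $\OO$-linear maps $K\to\OO/\pi^k$ with $y\mapsto1$ and $c\mapsto\chi(c)\pi^{k-1}$ for $c\in B_0$. Taking $\chi=0$ shows that $K/\bar B_0\cong\OO/\pi^h$. Put $c_0=\pi^hy\in\bar B_0$, and let $\varepsilon=0$ if $c_0=0$ and $\varepsilon=1$ otherwise. Then $\OO y\cong\OO/\pi^{h+\varepsilon}$. Let $Y$ be the space of all $\chi\in B^*$ with $\chi(b)=0$ whose restriction to $B_0$ factors through $\bar B_0$. A form $\chi$ with $\chi(b)=0$ lies in $W$ exactly when $\chi\in Y$ and $\chi(c_0)=0$. It gives an $(h+1,\psi,\chi)$-map exactly when $\chi\in Y$ and $\chi(c_0)=1$. Hence $Z=W+Y$ and $\dim Z=\dim W+\varepsilon$.

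The element $b^{(0)}$ acts on $K^X$ as $\zeta$, and $H$ is generated by $b^{(0)}$, the $y_i$ and $\bar B_0^X$. It follows that
\begin{align*}
 M=\Bigl\{g\in K^X\Bigm|\sum_ig_i\in\bar B_0\Bigr\},\qquad
 H'=\pi M=\Bigl\{g\in(\pi K)^X\Bigm|\sum_ig_i=0\Bigr\}.
\end{align*}
So $d=p-1+h$. Further, $F'=\pi K$ has order $p^{h+\varepsilon-1}$, which is also the index of $H'$ in $(F')^X$. Now~\eqref{eq_d} gives $\dim\CC=p\dim W+\varepsilon$. For $\chi\in Y$, the character $g\mapsto\chi(\sum_ig_i)$ of $M$ vanishes on $\pi M$, and extends to $H$ by $b^{(0)}\mapsto0$. The corresponding element of $\CC$ is the constant $\chi$. Comparing dimensions, $\CC=W^X+Z$.

Finally let $\phi=\gamma\psi$ with $\gamma\neq0$, and let $r\mapsto\tilde r$ be the automorphism of $\OO$ with $\zeta\mapsto\zeta^\gamma$. It preserves the ideal $\pi\OO$. Identify $M/\bar B_0^X$ with the set of $(r_i)\in(\OO/\pi^h)^X$ of sum zero. The formulae
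\begin{align*}
 b^{(0)}\mapsto\beta^\gamma,\qquad(r_i)\mapsto t\Bigl(u_\gamma\sum_i\tilde r_i(\zeta^i-1)\Bigr)
\end{align*}
define a homomorphism $H=\gen{b^{(0)}}\ltimes M\to P_{h+1}$. It kills the conjugates of $B_0$ and sends $b^{(i)}=b^{(0)}y_i$ to $(\beta^\gamma)^{\alpha^i}$. So it extends to an $(h+1,\phi,0)$-map of $G$.

Conversely, any $(k,\phi,\chi)$-map of $G$ sends $y_1$ to $t(u_\gamma\pi)$, and hence $\pi^hy_1$ to $t(\tilde\pi^hu_\gamma\pi)$. But $\pi^hy_1=(-c_0,c_0,0,\dots,0)=[c_0^{(0)},a]$, and $c_0^{(0)}$ has central image. Thus $\pi^{h+1}=0$ in $\OO/\pi^k$, that is, $k\leq h+1$.
\end{proof}

\begin{lemma}\label{lem_P3}
Suppose that $G$ has a $(3,\phi,\chi)$-map. Then $\eta=\psi e$ with $\psi\in U$ and $\phi\in\gen\psi$, and $e$ is constant or skew-linear.
\end{lemma}
\begin{proof}
Let $\theta$ be the map. By~\eqref{eq_P},
\begin{align}\label{eq_theta}
 \theta([b^{(i)},c^{(i+k)}])=z^{-k\phi(b)\phi(c)}.
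\end{align}
So $\theta$ restricts to a $G$-invariant character $H'\to\gen z$, which vanishes on $\gamma_3(H)$.

Suppose first that $H'=(F')^X$. Then $\gamma_3(H)=\gamma_3(F)^X$, and our character is given by a single form $\nu\in U$, the same in every coordinate. Comparing~\eqref{eq_comm} and~\eqref{eq_theta},
\begin{align*}
 \nu(b)\eta_{-k}(c)-\eta_k(b)\nu(c)=-k\phi(b)\phi(c)\qquad(b,c\in B,\ k\neq0).
\end{align*}
Clearly $\nu\neq0$. Taking $b=c\in\ker\nu$ shows that $\phi=\gamma\nu$ for some $\gamma\neq0$. Taking $b\in\ker\nu$ and $c\notin\ker\nu$ then shows that $\eta=\nu e$. The equation now reads $e_k-e_{-k}=\gamma^2k$, so $e$ is skew-linear.

Otherwise $\eta=\psi e$ with $e$ symmetric and $\psi\in U$, by Lemma~\ref{lem_der}. If $\psi(c)=0$, then $c^{(0)}$ and $c^{(1)}$ commute, so $\phi(c)=0$ by~\eqref{eq_theta}. Thus $\phi\in\gen\psi$. Assume that $e$ is not constant, and fix $b$ with $\psi(b)=1$. Let $w_k$ have coordinates $[b,a]$ at $0$ and $[b,a]^{-1}$ at $k$, and be trivial elsewhere. By Lemma~\ref{lem_der}(2) we have $w_k\in H'$, and $[b^{(0)},b^{(k)}]\equiv w_k^{e_k}$ modulo $\gamma_3(H)$. Since $w_k=w_1w_1^a\cdots w_1^{a^{k-1}}$, equation~\eqref{eq_theta} gives $\theta(w_1)^{ke_k}=z^{-k\phi(b)^2}$ for all $k\neq0$. So $e$ is constant after all.
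\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_step}]
Recall that $U\subseteq W$. In case (I) we have $H'=(F')^X$ by Lemma~\ref{lem_der}. Lemma~\ref{lem_lin} gives $d$ and $W(G)=V$, and together with Lemma~\ref{lem_P2} it lists the $(2,\phi,\chi)$-maps of $G$. There are no $(3,\phi,\chi)$-maps, by Lemma~\ref{lem_P3}. This is what the formula for $\tau'$ asserts.

In case (II), we claim that $d=p-1+\min\{h,\kappa(e)\}$ and $\CC=W^X+V$. This is Lemma~\ref{lem_const} if $e$ is constant, and Lemma~\ref{lem_sym} if $\kappa(e)=2$ and $\psi\in U$. In the remaining cases $\kappa(e)=1$ or $\tau(\psi)=(1,W)$. Then $V=W$ and $H'=(F')^X$, and Lemma~\ref{lem_lin} applies with $v=p$.

By Lemma~\ref{lem_P2} it follows that $W(G)=V$, that $G$ has no $(2,\phi,\chi)$-map if $\phi\notin W$, and that it has a $(2,\phi,0)$-map if $0\neq\phi\in W$. Lemmata~\ref{lem_const} and~\ref{lem_P3} now give $\tau'(\phi)$, except when $\phi=\gamma\psi$ and $e$ is skew-linear, say $e_k-e_{-k}=\mu k$. In that case $V=W$. If $\psi\notin U$, then $(h,Z)=(1,W)$, and Lemma~\ref{lem_P3} gives the value $(2,W)$, as required.

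So let $\psi\in U$, and take $\chi$ as in~\eqref{eq_chi}. By~\eqref{eq_P} and~\eqref{eq_E} there is a homomorphism $E\to P_3$ with $\beta_i\mapsto(\beta^\gamma)^{\alpha^i}$ and $\bar z\mapsto z^{\gamma^2/\mu}$. It yields a $(3,\phi,\gamma^2\mu^{-1}\chi)$-map of $G$. If $h=1$, then $\chi\notin V$, so there is no $(3,\phi,0)$-map and the value is $(2,Z)$.

If $h\geq2$ we have found a $(3,\phi,0)$-map, and we must exclude a $(4,\phi,\chi')$-map $\theta$. Choose $b$ with $\psi(b)=1$, and $k,l$ with $e_k\neq e_l$. The element $g=(b^{(-k)})^{e_l}(b^{(-l)})^{-e_k}$ is trivial at $0$, and $\theta(g)$ is not a translation. The group $F'\times1\times\dots\times1\leq H'$ is mapped to translations commuting with $\theta(g)$, hence into $\gen z$. Its conjugates generate $H'$, so $\theta(H')\leq\gen z$. This contradicts~\eqref{eq_P}, which shows that $\theta([b^{(0)},b^{(1)}])$ is the translation by a unit times $\pi^2$.
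\end{proof}

\section{Proof of Theorem~\ref{th_q}}\label{sec_prq}
We fix $m$ and argue by descending induction on $n$. Write $F=F_n$, $G=F_{n-1}=H\rtimes A$, $\eta=\omega_n$, $N=N_n(m)$ and $N^*=N_{n-1}(m)=N\cap\eta^{-1}(A')$. An \emph{arc} is a pair $(0^a,1^a)$ with $a\in A$. The group $H$ is generated by the elements $b^{(x,y)}$, where $b\in B$ and $(x,y)$ is an arc, which have coordinates $b$ at $x$ and $\eta(b)$ at $y$ and are trivial elsewhere. Let $J$ be the set of $g\in F$ such that $(g,1,\dots,1)\in H'$. Since $H$ is subdirect and $A$ is transitive, $J$ is normal in $F$ and $J^X\leq H'$.

\begin{proof}[Proof when $\{0,1\}$ is not a block]
We first show that $J=F'$. There is an arc $(w,0)$ with $w\neq1$: otherwise $A_0$ would fix $1$ and some element of $A$ would exchange $0$ and $1$, making $\{0,1\}$ a block. The commutators $[b^{(0,1)},c^{(w,0)}]$ then show that $[B,A]\leq J$. It remains to see that $J$ contains $A'$ and $B'$.

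If $A_0\neq A_1$, there are arcs $(0,y)$ and $(x,1)$ different from $(0,1)$, and we use the commutators $[b^{(0,1)},c^{(0,y)}]$ and $[b^{(0,1)},c^{(x,1)}]$. If $A_0=A_1$ and $q=3$, then $A$ is cyclic, and the image of $B$ is abelian because it embeds in a power of $A$. If $A_0=A_1$ and $q\geq4$, the arcs form the graph of a permutation of $X$, so one of them is disjoint from $\{0,1\}$. Hence, in $F$, the group $B$ commutes with $B^a$ for some $a\in A$. This gives $B'\leq[B,A]\leq J$, and the commutators $[b^{(0,1)},c^{(0,1)}]$ then give $A'\leq J$.

Thus $H'=(F')^X$. Our induction hypothesis is that $F^\ab=A^\ab\times B/N$, which is clear for $n=m-1$. It implies that the image of $N^*$ in $G$ lies in $(F')^X\leq G'$. On the other hand, the sum of the coordinates is a $G$-invariant homomorphism $H\to F^\ab$, whose kernel on $B$ is $N^*$. So $G^\ab=A^\ab\times B/N^*$, and the induction continues.

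The index $I_n(m)$ is now the number of complex characters of $(F^\ab)^X$ which are trivial on $H$. Such a character consists of characters $\phi_x$ of $B/N$ and $\rho_y$ of $A$, for $x,y\in X$, such that $\phi_x^{-1}=\rho_y\circ\eta$ for every arc $(x,y)$. Consider the bipartite graph on two copies of $X$ whose edges are the arcs. Since $\eta$ is onto, a solution amounts to one character of $C=A/\eta(N)$ for each connected component. The group $A$ permutes the components transitively, and the stabilizer of the one containing the edge $(0,1)$ is $\gen{A_0,A_1}$. The formula follows.
\end{proof}

From now on $\{0,1\}$ is a block. Then $A_0=A_1$, and the setwise stabilizer $S$ of $\{0,1\}$ has index $q/2\geq2$ in $A$. The group $H$ is the direct product, over the blocks, of $q/2$ copies of
\begin{align*}
 D=\gen{(b,\eta(b)),\ (\eta(b),b)\mid b\in B}\leq F\times F.
\end{align*}
So $J=\{g\mid(g,1)\in D'\}$. In $F$ we have the relations
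\begin{align}\label{eq_rel}
 [B,A_0]=1,\qquad[B,B^a]=1\quad(a\in A\setminus S).
\end{align}

\begin{lemma}\label{lem_block}
The group $J$ contains $A'$, $B'$ and $\gamma_3(F)$.
\end{lemma}
\begin{proof}
Put $T=\eta^{-1}(S)$. For $b\in B\setminus T$ and $c,c'\in B$, the relations~\eqref{eq_rel} give
\begin{align*}
 \bigl[(\eta(c),c),\ (\eta(c'),c')^{(b,\eta(b))}\bigr]=\bigl([\eta(c),\eta(c')^b],1\bigr).
\end{align*}
We compute in $F/J$, where therefore $[A,A^b]=1$ for all $b\in B\setminus T$. For $a\in A\setminus S$ and $b\in B\setminus T$, the commutator $x=[a,b]=a^{-1}a^b=(b^{-1})^ab$ satisfies
\begin{align}\label{eq_x}
 g^x=g^{a^{-1}}\quad(g\in A),\qquad c^x=c^b\quad(c\in B).
\end{align}

We claim that the image of $A$ is abelian. If $q=4$, then $A$ is abelian or dihedral of order $8$. In the second case $A'=[A_0,A]$, and each $u\in A_0$ centralizes $A$ because $u=u^b$. If $q\geq6$, choose $c\in B\setminus(T\cup Tb)$. Then $A^c$ commutes with $A$ and with $A^b$, hence with $x$. For $g\in A$ we obtain
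\begin{align*}
 g^c=(g^c)^x=(g^{a^{-1}})^{c^b}.
\end{align*}
So all elements of $A\setminus S$ induce the same automorphism on the image of $A$. Since $\abs{A:S}\geq3$, one of them is a product of two others, and this automorphism is trivial. As $A\setminus S$ generates $A$, the claim follows.

Thus $A'\leq J$. The commutator of $(b_1,\eta(b_1))$ and $(b_2,\eta(b_2))$ now shows that $B'\leq J$. By~\eqref{eq_x} the elements $x$ are then central in $F/J$. This group is generated by $A\setminus S$ and $B\setminus T$, so it has class at most $2$.
\end{proof}

\begin{proof}[Proof when $\{0,1\}$ is a block]
Our induction hypothesis is that the abelianization of $\gen B^F$ is $(B/N)^X$, where the factor indexed by $0^a$ is the image of $B^a$. It is clear for $n=m-1$, and it implies $F^\ab=A^\ab\times B/N$. By Lemma~\ref{lem_block}, the image of $\gen B^F$ in $F/J$ is generated by an abelian group and central elements, so it is abelian. Hence $N\leq J$.

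For $b\in N^*$ we thus have $(b,\eta(b))\in J\times J\leq D'$, and symmetrically. So $D^\ab$ is a quotient of $(B/N^*)^2$. The image of $D$ in $F^\ab\times F^\ab$ is already isomorphic to $(B/N^*)^2$. Therefore $H^\ab=(B/N^*)^X$, and the induction continues.

Let $L=\{g\in F\mid(g,1)\in D\}\geq J$. By Goursat's lemma and the symmetry of $D$, we have $\abs{F\times F:D}=\abs{F:L}$, and $F/L$ has an automorphism which exchanges $b$ and $\eta(b)$ for all $b\in B$. Let $Q$ be the group of class at most $2$ generated by two copies $\{c_1\mid c\in C\}$ and $\{c_2\mid c\in C\}$ of $C$, with derived subgroup $\bar C\otimes\bar C$ and $[c_2,c'_1]=\bar c\otimes\bar c'$. Explicitly, $Q=(C\oplus(\bar C\otimes\bar C))\rtimes C$. It has an automorphism which exchanges the two copies of $C$. We show that $F/L\cong Q$.

The group $F/L$ has class at most $2$ and is generated by abelian images of $A$ and $B$. The subgroups $N$ and $[B,A_0]$ lie in $L$. Applying the automorphism of $F/L$, so do $\ker\eta$, $\eta(N)$ and $[A,\eta^{-1}(A_0)]$. Hence $F/L$ is a quotient of $Q$.

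Conversely, send $a\in A$ to its class in the first copy of $C$, and $b\in B$ to the class of $\eta(b)$ in the second. In $Q$ the second copy has abelian normal closure and is centralized by the image of $A_0$. By the induction hypothesis, this assignment therefore defines an epimorphism $F\to Q$. It takes $D$ into the graph of the exchanging automorphism of $Q$, so its kernel contains $L$.

We conclude that $\abs{F:L}=\abs C^2\,\abs{\bar C\otimes\bar C}$, and $I_n(m)=\abs{F:L}^{q/2}$ has the stated value.
\end{proof}

\end{document}
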